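\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem*}{Remark}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\lra}{\leftrightarrows}
\newcommand{\ov}{\overline}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\nf}{nf}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rank}{rank}

\title[Makanin-Razborov diagrams from bounded presentations]
{Makanin-Razborov Diagrams over Partially Commutative Groups
from Presentations of Bounded Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
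\keywords{Equations in groups, right-angled Artin group,
Makanin-Razborov diagram}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Casals-Ruiz and Kazachkov that the
homomorphisms from a finitely generated group to a partially commutative group
(right-angled Artin group) are described by an effectively constructible
Makanin-Razborov diagram. The automorphism groups in our diagram are finitely
generated.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A system of equations over a group poses two problems: to decide whether it has
a solution, and to describe all of its solutions. This paper treats the second
problem for partially commutative groups. We begin with the earlier work on
which it rests.

\subsubsection*{\textbf{Free groups}}
G.~Makanin solved the first problem for free monoids and free groups
\cite{Mak1,Mak2}. A.~Razborov \cite{Raz} developed Makanin's rewriting process
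into a description of all solutions by a finite tree of quotients and groups of
automorphisms, now called a Makanin-Razborov diagram. The theory was carried
further by O.~Kharlampovich and A.~Myasnikov \cite{KM} and, by means of actions
on real trees, by Z.~Sela \cite{Sela}. The hard part of Razborov's proof is that
the process has infinite branches. They are of three kinds, and each kind needs
its own argument to show that a minimal solution cannot follow it for long.

\subsubsection*{\textbf{Compression}}
A different approach was opened by W.~Plandowski and W.~Rytter \cite{PR,Pl} and
simplified by A.~Je\.z \cite{Jez}. It describes the solutions by a finite
automaton labelled by endomorphisms of an auxiliary monoid; see \cite{CDE} for
free groups and \cite{DJKT} for partially commutative groups. The labels are not
automorphisms or epimorphisms of coordinate groups, and this description is not
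a Makanin-Razborov diagram.

\subsubsection*{\textbf{Partially commutative groups}}
Yu.~Matiyasevich \cite{Mat} solved the first problem for partially commutative
monoids, and V.~Diekert and A.~Muscholl \cite{DM} solved it for partially
commutative groups. Makanin-Razborov diagrams over these groups were constructed
by M.~Casals-Ruiz and I.~Kazachkov \cite{CK}, who extended the whole of
Razborov's process to equations with commutation constraints. Theirs is the only
proof of this result known to us.

\bigskip

Our proof runs as follows. Draw a solution on a rose, with one petal for each
unknown. An equation becomes a pair of loops with the same label, and we glue
these loops together until nothing is left of the equation. Each gluing is a
passage to a quotient group. What matters is the order of the gluings. The
\emph{level} of a point is, roughly, the least period of the longest word
centred at it, and we glue in decreasing order of level. An elementary fact about
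periods then shows that the unglued parts pass through each vertex a bounded
number of times. Hence all the intermediate groups have presentations of bounded
size. Sometimes a long periodic stretch has to be glued at once, and Euclid's
algorithm divides such a step into bounded ones. So only finitely many groups and
maps ever occur. They form a finite graph, whose cycles give the automorphisms
and whose other edges give the tree.

Thus we need neither minimal solutions nor an analysis of infinite branches. We
use no result of \cite{CK}. Nor do we use Makanin's algorithm or the decidability
of the universal theory of the group, on which \cite{CK} relies.

Several ideas are borrowed. The reduction to words through a normal form
compatible with inversion is due to Diekert and Muscholl \cite{DM}; we prove the
version that we need. Identifying points that have the same context, scale by
scale, is in the spirit of Rauzy graphs \cite{Rau} and of Plandowski's
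factorisations \cite{Pl}. The use of Euclid's algorithm and of twists on a
periodic part comes from Razborov's periodic structures \cite{Raz}. The groups at
the leaves, and the statement of Lemma \ref{lem:leaf}, come from \cite{CK}; the
embedding in our proof of that lemma resembles S.~Kim's co-contractions
\cite{Kim}. Lemma \ref{lem:wp} is the familiar use of Hilbert's basis theorem
from \cite{AL,Guba,Hon}. The order of gluing, and the resulting bound on
presentations, are new as far as we know.

The paper is organised as follows. Section \ref{sec:prelim} fixes the
terminology, and Section \ref{sec:red} replaces equations over the group by
equalities of words. Section \ref{sec:process} describes the gluing process and
is the heart of the proof. Section \ref{sec:periodic} treats its periodic steps.
In Section \ref{sec:finite} we assemble the finite graph, and in Section
\ref{sec:tree} we unfold it into a tree. The outcome is the main theorem of
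\cite{CK}, with the addition that the automorphism groups are finitely generated.

\begin{thm*}
Let $\GG$ be the partially commutative group defined by a graph $\mathcal G$ with
$r$ vertices, and let $G$ be a finitely generated {\rm(}$\GG$-{\rm)}group. One can
effectively construct a finite tree, oriented away from its root, with the
following properties.
\begin{enumerate}
\item The root is labelled by $G$, and the leaves by partially commutative groups
that are $\GG$-discriminated by $\GG$. Every other vertex is labelled by the
coordinate group of a generalised equation.
\item Every vertex carries a group of automorphisms of its label, given by a
finite generating set.
\item The edges are labelled by {\rm(}$\GG$-{\rm)}homomorphisms. An edge that
neither leaves the root nor enters a leaf is labelled by a proper epimorphism.
\item The {\rm(}$\GG$-{\rm)}homomorphisms $G\to\GG$ are exactly the compositions of
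the maps along a path from the root to a leaf, of automorphisms from the groups
at its vertices, and of a map $\psi=(\psi_j)_{j\in J}$ from the leaf group to
$\GG$. Here $|J|\le 2^r$, and $\psi_j\colon\HH_j[Y_j]\to\HH_j$ is an arbitrary
$\HH_j$-homomorphism, where $\HH_j\le\GG$ is defined by a full subgraph of
$\mathcal G$.
\end{enumerate}
\end{thm*}

\begin{rem*}
As in \cite{CK}, the input of the algorithm is a finite set of relations that has
the same solutions in $\GG$ as the full set of relations of $G$. Such a set always
exists, and a finite presentation of $G$ is one. The automorphism groups of
\cite{CK} are shown there to be recursive and are expected to be finitely
generated. Ours are defined differently, and we make no claim about theirs.
\end{rem*}

\section{Preliminaries}\label{sec:prelim}

\subsection{Coordinate groups}
Let $\cA=\{a_1,\dots,a_r\}$, $r\ge1$, be the generating set of $\GG$. For a group
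$\HH$ we write $\HH[Y]=\HH*F(Y)$. By a \emph{presentation} we mean a finite
presentation $P=\langle\cA,X\mid S\rangle$ whose relators include those of $\GG$,
and we denote the group it defines by the same letter. All homomorphisms between
such groups fix $\cA$, and maps are composed from right to left.

A \emph{solution} of $P$ is a homomorphism $P\to\GG$. The \emph{coordinate group}
$\ov P$ is the quotient of $P$ by the intersection of the kernels of all
solutions. A homomorphism or epimorphism $P\to Q$ induces one $\ov P\to\ov Q$. A
family of homomorphisms \emph{discriminates} a group if, for every finite set of
non-trivial elements, some member of the family kills none of them.

A \emph{generalised equation} has unknowns $h_1,\dots,h_\rho$, called items. Its
equations have the form $h_i=a^{\pm1}$ with $a\in\cA$, or
$(h_i\cdots h_j)^{\pm1}=(h_k\cdots h_l)^{\pm1}$; the two intervals in the latter
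are called dual bases. (Boundary connections and commutation constraints are also
allowed in \cite{CK}, but we shall not need them.) Its coordinate group is that of
these equations read in $\GG$. The theorem refers to generalised equations only
through their coordinate groups, so the next lemma lets us work with
presentations throughout.

\begin{lem}\label{lem:ge}
For every presentation $P$ one can construct a generalised equation with
coordinate group $\ov P$.
\end{lem}
\begin{proof}
Write down the letters of $X$ and then, for each relator $w$, the words $wa_1$
and $a_1$. Take one item for each letter written. Equate each item that carries a
constant to that constant. Equate each later occurrence of $x^{\pm1}$, $x\in X$,
to the first item carrying $x$ or to its inverse. Finally, equate each interval
$wa_1$ to the item $a_1$ that follows it. Tietze transformations turn this system
into $P$. No base shares an item with its dual, and the equation is formally
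consistent in the sense of \cite{CK}.
\end{proof}

\subsection{Partially commutative groups}
For $A,A'\subseteq\cA$ we write $A\lra A'$ if the two sets are disjoint and commute
elementwise. For words, $u\lra v$ means that the sets of generators occurring in
them are so related. The symbol $\doteq$ denotes equality of words, and
$g=g_1\circ g_2$ means that $g=g_1g_2$ and $|g|=|g_1|+|g_2|$. We use the following
standard facts.

\begin{enumerate}
\item[(G1)] Two geodesic words for the same element differ by interchanges of
adjacent commuting letters. For any $g_1,g_2$ there are $p,q,s$ with
$g_1=p\circ s$, $g_2=s^{-1}\circ q$ and $g_1g_2=p\circ q$. Subgroups generated by
subsets of $\cA$ intersect as the subsets do. See \cite{EKR}.
\item[(G2)] In a graph product, a non-empty product of non-trivial elements of
vertex groups is non-trivial, provided that no two factors from the same vertex
group can be brought together by the commutation relations. See \cite{Green,HW}.
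\item[(G3)] There is an explicit embedding of $\GG$ in some $SL_d(\Z)$, see
\cite{HW,DJ}. Hence every system of equations over $\GG$ in finitely many unknowns
has the same solutions as a finite subsystem \cite{BMR}. Moreover, coordinate
groups are finitely generated and residually finite, and so are Hopfian by
Malcev's theorem \cite{LS}.
\end{enumerate}

We now define the groups at the leaves. As in \cite{CK}, they are iterated
extensions of centralisers of directly indecomposable canonical parabolic
subgroups. A \emph{type} is a non-empty subset of $\cA$ that spans a connected
subgraph of the complement of $\mathcal G$. Let $Y$ be a finite set, each of whose
elements $y$ has a type $I_y$, and put $I_a=\{a\}$ for $a\in\cA$. Let $\GG_Y$ be the
partially commutative group on $\cA\sqcup Y$ in which $u$ and $v$ commute if and
only if $I_u$ and $I_v$ commute elementwise in $\GG$.

Any choice of elements $\psi(y)\in\langle I_y\rangle$ defines a solution $\psi$ of
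$\GG_Y$, which we call \emph{standard}. Let $J$ be the set of types, so that
$|J|\le2^r$. For $j\in J$, let $\HH_j=\langle j\rangle$ and let $Y_j$ be the set of
elements of type $j$. A standard solution is then the same thing as a tuple of
$\HH_j$-homomorphisms $\psi_j\colon\HH_j[Y_j]\to\HH_j$.

\begin{lem}\label{lem:leaf}
The standard solutions discriminate $\GG_Y$.
\end{lem}
\begin{proof}
Let $y\in Y$, $I=I_y$ and $K=\GG_{Y\setminus\{y\}}$. By induction, it suffices to
discriminate $\GG_Y$ by retractions onto $K$ that send $y$ into $\langle I\rangle$.
The group $\GG_Y$ is the HNN-extension of $K$ in which $y$ centralises the subgroup
$C$ generated by those generators of $K$ that commute with all of $I$.

Choose $b_1,\dots,b_{2m-1}\in I$ so that consecutive terms do not commute and each
of $b_1,\dots,b_m$ and $b_m,\dots,b_{2m-1}$ exhausts $I$. (If $|I|=1$, take $m=1$.)
Regard $K$ as a graph product of cyclic groups. For each $a\in I$, enlarge the
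vertex group $\langle a\rangle$ to the free abelian group on $a$ and on new letters
$t_i$, one for each $i$ with $b_i=a$. Call the result $K^+$. A free abelian group is
discriminated by its retractions onto a cyclic direct factor. So by (G2) the
retractions $K^+\to K$, $t_i\mapsto b_i^{n_i}$, discriminate $K^+$. It remains to
show that $y\mapsto t_1\cdots t_{2m-1}$ embeds $\GG_Y$ in $K^+$.

Let $C_i$ be generated by the generators other than $t_i$ that commute with $t_i$.
Then $K^+$ is an HNN-extension whose stable letter $t_i$ centralises $C_i$. For
$g\in K$ put $g_1=g$ and $g_{i+1}=t_i^{-1}g_it_i$. Suppose that $i<m$ and
$g_{i+1}\in C_{i+1}$. Since $t_i\notin C_{i+1}$, neither $g_i$ nor $g_{i+1}$ involves
$t_i$, and Britton's lemma gives $g_{i+1}=g_i\in C_i$. Therefore $g_m\in C_m$ implies
$g\in K\cap C_1\cap\dots\cap C_m=C$. The same holds for conjugation by
$t_{m+1}\cdots t_{2m-1}$ from the other side. So a word that is reduced with respect
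to $y$ goes to a word that is reduced with respect to $t_m$, and Britton's lemma
completes the proof.
\end{proof}

\subsection{Bounded presentations}
From now on we fix a presentation $P$. A quantity is \emph{bounded} if it is at
most a number that can be computed from $P$ and $\mathcal G$. In particular, the
bound depends neither on the solution under consideration nor on the step of the
process. A word or a presentation is bounded if its length is.

A \emph{certificate} for a homomorphism $\varphi\colon Q\to Q'$ consists of the two
presentations, words for the images of the generators, and an expression of the
image of each relator as a product of conjugates of relators and their inverses.
A certificate for an epimorphism contains in addition, for each generator $y$ of
$Q'$, a word $s_y$ and such an expression for $\varphi(s_y)y^{-1}$. Up to the names of
generators, there are finitely many certificates of a given length, and they can
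be listed. A homomorphism or epimorphism is \emph{bounded} if it has a bounded
certificate. A \emph{chain} is a composition of any number of bounded
epimorphisms.

Our presentations will all be of one kind. A \emph{datum} $(B,R,(H_A))$ consists of
\begin{itemize}
\item a group $B=F*L$, where $F$ is free on a finite set containing $\cA$ and $L$ is
free abelian with a given finite basis;
\item a finite set $R\subset B$;
\item for each $A\subseteq\cA$, a subgroup $H_A\le B$ with a given finite generating
set.
\end{itemize}
It presents the quotient of $B$ by $R$, by the relators of $\GG$, and by the
commutators of the generators of $H_A$ with those of $H_{A'}$ whenever $A\lra A'$.
It is bounded if all the numbers and words involved are bounded.

\begin{lem}\label{lem:cert}
Let $(B,R,(H_A))$ and $(B',R',(H'_A))$ be bounded data, and let
$\varphi\colon B\to B'$ be an epimorphism given by bounded words. Suppose that
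$\varphi(H_A)\subseteq H'_A$ for all $A$, and that $\varphi$ sends each element of $R$
to $1$ or to a conjugate of an element of $R'$. Then $\varphi$ induces a bounded
epimorphism.
\end{lem}
\begin{proof}
There is a finite list of candidates for the two data and the map. The hypotheses
can be tested, because a free product of a free group and a free abelian group has
solvable word, conjugacy and subgroup membership problems \cite{LS,Mih}. Each
candidate that passes the test has a certificate, which we find by enumeration.
\end{proof}

\subsection{Labelled graphs}
Our graphs are finite and connected. Their oriented edges are labelled by
$\cA^{\pm1}$, with inverse labels on inverse edges. Each graph has a base vertex $o$
with a distinguished loop labelled $a$ for every $a\in\cA$. Every vertex has two
outgoing edges with different labels. These conditions pass to quotients that
respect the labels. The \emph{rank} of a graph is its first Betti number. The
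\emph{multiplicity} of a path is the largest number of times it traverses one edge.

\begin{defn}
A \emph{pair} $(\Gamma,R)$ is a graph $\Gamma$ with a finite family $R$ of closed
paths, taken up to cyclic shift, whose labels are freely trivial. It is
\emph{bounded} if the rank of $\Gamma$, the size of $R$ and the multiplicities of
the members of $R$ are bounded. Let $\Gamma_A$ be the component of $o$ in the
subgraph with labels in $A^{\pm1}$, and let $H_A=\pi_1(\Gamma_A,o)$. Put
\[
D(\Gamma,R)=\pi_1(\Gamma,o)/\ncl{R,\ [H_A,H_{A'}]\text{ for }A\lra A'}.
\]
Reading labels defines a solution $D(\Gamma,R)\to\GG$, the \emph{label map}.
\end{defn}

The number of edges of a bounded pair need not be bounded. However, maximal trees
in $\Gamma$ and in the $\Gamma_A$ give bases of $\pi_1(\Gamma,o)$ and of the $H_A$ that
consist of loops of multiplicity at most two. A path of bounded multiplicity is a
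bounded word in such a basis. So a bounded pair gives a bounded datum for
$D(\Gamma,R)$. By Lemma \ref{lem:cert}, a change of trees is a bounded isomorphism.

\section{Reducing systems of equations over $\GG$ to systems of words}
\label{sec:red}

A \emph{system of words} consists of a finite set of unknowns $Z\supseteq\cA$, a
non-empty freely reduced word $w_z$ for each $z\in Z$, with $w_a=a$ for $a\in\cA$,
and finitely many equations $z_0=z_1\cdots z_n$, $z_i\in Z^{\pm1}$. We require that
the equations hold letter by letter when each $z$ is replaced by $w_z$. The system
is \emph{bounded} if $|Z|$ and the total length of the equations are bounded. No
bound is imposed on the words $w_z$.

Let $\Gamma_\infty$ be the rose with one petal labelled $w_z$ for each $z\in Z$. The
two sides of an equation give loops $U$ and $V$ with the same label. Let $R_\infty$
consist of the paths $UV^{-1}$. The purpose of this section is to prove the
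following statement.

\begin{prop}\label{prop:red}
For every solution $h$ of $P$ there is a bounded system of words such that $h$ is a
bounded homomorphism $P\to D(\Gamma_\infty,R_\infty)$ followed by the label map.
\end{prop}

\subsection{A normal form}
The next lemma is a variant of a theorem of Diekert and Muscholl \cite{DM}.

\begin{lem}\label{lem:nf}
One can choose a geodesic word $\nf(g)$ for each $g\in\GG$ so that
$\nf(g^{-1})\doteq\nf(g)^{-1}$ and the following holds. If $g=g_1\circ g_2$, then
\[
\nf(g_1)\doteq u_1\cdots u_m,\quad \nf(g_2)\doteq u_{m+1}\cdots u_n,\quad
\nf(g)\doteq u_{\sigma(1)}\cdots u_{\sigma(n)},
\]
where $n$ is bounded, $\sigma$ is a permutation, and $u_i\lra u_j$ whenever $\sigma$
reverses the order of $u_i$ and $u_j$.
\end{lem}
\begin{proof}
Call two generators \emph{dependent} if they are equal or do not commute. On the
positions of a geodesic for $g$, take the partial order generated by setting $u<v$
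when $u$ is to the left of $v$ and their generators are dependent. By (G1), the
geodesics for $g$ are the linear extensions of this order. For $a\in\cA$, let
$f_a(v)$ be the number of positions of $a^{\pm1}$ below $v$ minus the number above
$v$. If $v$ carries $a_i^{\epsilon}$, put
\[
f(v)=(f_{a_1}(v),\dots,f_{a_r}(v),\epsilon i).
\]
If $u<v$, then $f_a(u)\le f_a(v)$ for all $a$, with strict inequality for the
generator at $u$. Positions with the same generator are comparable, so $f$ is
injective. Define $\nf(g)$ by listing the positions in the lexicographic order of
$f$. Inversion changes the sign of $f$, which gives the first assertion.

Let $I$ be an \emph{ideal}, that is, a set of positions closed downwards. For
$v\in I$, let $\tau_I(v)$ be the set of generators at the positions $u\in I$ with
$u\ge v$. Then
\begin{equation}\label{eq:tau}
\{u\notin I\mid u>v\}\ \text{ is determined by }\tau_I(v).
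\end{equation}
Indeed, this set is the upward closure of the positions outside $I$ whose generator
is dependent with a member of $\tau_I(v)$. So it takes at most $2^r$ values. Dually,
$\{u\in I\mid u<v\}$ takes at most $2^r$ values as $v$ runs over the complement of
$I$.

\emph{Claim: every ideal $I$ is a union of a bounded number of intervals of
$\nf(g)$.} Fix $a$. Let $c_1<\dots<c_q$ be the positions of $a^{\pm1}$, of which the
first $p$ lie in $I$, and put $\theta_a=p-(q-p)$. Consider the $v\in I$ with
$f_a(v)>\theta_a$. At most $p$ of the $c_i$ are below $v$, so fewer than $q-p$ are
above $v$. Hence $v$ is not in the ideal $I'$ generated by $c_1,\dots,c_p$. The $c_i$
above $v$ lie outside $I$, and those below $v$ lie in $I'$. By \eqref{eq:tau} for $I$
and its dual for $I'$, the number $f_a(v)$ takes at most $4^r$ values. Dually, it
takes at most $4^r$ values on the $v\notin I$ with $f_a(v)<\theta_a$.

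Thus there is a set $E_a\subset\Z$ of bounded size, containing $\theta_a$, such that
whenever $f_a(v)\notin E_a$ we have $v\in I$ if and only if $f_a(v)<\theta_a$.
Classify the positions by the first $j$ with $f_{a_j}(v)\notin E_{a_j}$, by the
first $j-1$ coordinates of $f(v)$, and by the maximal interval of
$\Z\setminus E_{a_j}$ that contains $f_{a_j}(v)$. There are boundedly many classes.
Each is an interval of $\nf(g)$ and lies inside or outside $I$. Since $f$ is
injective, only boundedly many positions have no such $j$. This proves the claim.

Now let $g=g_1\circ g_2$, and let $I$ be the ideal formed by the positions of $g_1$.
By \eqref{eq:tau}, the difference between the values of $f(v)$ in $g$ and in $g_1$
depends only on $\tau_I(v)$. So $\nf(g)$ and $\nf(g_1)$ order each fibre of $\tau_I$ in
the same way. The sets $I$ and $\{v\in I\mid a\in\tau_I(v)\}$ are ideals both for $g$
and for $g_1$. By the claim, each fibre is a union of boundedly many intervals in
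each of the two words. The intersections of these intervals are intervals in both
words, and we take them as $u_1,\dots,u_m$. The element $g_2$ is treated
symmetrically. If the order of $u_i$ and $u_j$ is reversed, then the positions of
one are incomparable with those of the other, so $u_i\lra u_j$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:red}}
After adding generators, we may assume that every relation of $P$, apart from those
of $\GG$, has the form $z=xy$, where $x,y,z$ are generators or their inverses. For
each such relation use (G1) to write
\[
h(x)=p\circ s,\qquad h(y)=s^{-1}\circ q,\qquad h(z)=p\circ q,
\]
and apply Lemma \ref{lem:nf} to these three products. As unknowns take the
generators of $P$ and a symbol for each $p,q,s$ and each piece $u_i$. Their words are
the corresponding normal forms and pieces. As equations take the three equalities
of the lemma for each product, and erase all unknowns whose word is empty. This is a
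bounded system of words.

Send each generator of $P$ to its petal, or to $1$ if it was erased. If
$u_i\lra u_j$, then the corresponding petals commute in $D(\Gamma_\infty,R_\infty)$.
So each of the three products, and with them the relation $z=xy$, follows in this
group from boundedly many relators. \qed

\section{The process: construction of the graphs $\Gamma_k$}\label{sec:process}

In this section we remove the relators of $(\Gamma_\infty,R_\infty)$ by gluing the two
sides of each equation together. We define three elementary transformations of
pairs and prove the following proposition.

\begin{prop}\label{prop:process}
For a bounded system of words, some sequence of elementary transformations takes
$(\Gamma_\infty,R_\infty)$ to a pair $(\Gamma_0,\emptyset)$ in such a way that all the
pairs in the sequence are bounded.
\end{prop}

\subsection{Elementary transformations}
Let $(\Gamma,R)$ be a pair.

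\subsubsection*{{\rm ET1:} Cutting a relator}
Let $\alpha\beta\in R$, where the label of $\alpha$ is freely trivial. Identify the
ends of $\alpha$, and replace $\alpha\beta$ by the two closed paths $\alpha$ and
$\beta$.

\subsubsection*{{\rm ET2:} Removing a relator of length two}
Let $e_1e_2^{-1}\in R$. Identify the edges $e_1$ and $e_2$, and delete this relator.

\subsubsection*{{\rm ET3:} Folding a periodic subgraph}
Recall that a \emph{fold} identifies two edges with the same origin and label, and
is surjective on fundamental groups \cite{St}. Let $\Delta$ be a connected subgraph
that does not contain $o$. Suppose that performing all possible folds within $\Delta$
turns it into an arc or a circle $C$. Perform these folds in $\Gamma$, and delete the
members of $R$ that lie in $\Delta$. They have freely trivial labels, so they become
null-homotopic in $C$.

\medskip

Each transformation respects labels, so it induces a homomorphism
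$D(\Gamma,R)\to D(\Gamma',R')$ that commutes with the label maps.

\begin{lem}\label{lem:et}
Every elementary transformation induces an epimorphism of the groups
$\pi_1(\Gamma,o)/\ncl R$. If {\rm ET1} or {\rm ET2} is applied to a bounded pair, then
the new pair is bounded and $D(\Gamma,R)\to D(\Gamma',R')$ is a chain.
\end{lem}
\begin{proof}
The transformations ET2 and ET3 are surjective on $\pi_1$. In ET1 the old relator is
a word $uv$, where $u$ and $v$ are read along $\alpha$ and $\beta$. If the ends of
$\alpha$ already coincide, it is replaced by $u$ and $v$. Otherwise $\pi_1$ acquires
one free generator $t$, and $uv$ is replaced by $ut^{-1}$ and $tv$, which is a Tietze
transformation. This proves the first assertion.

In ET1 and ET2 the rank grows by at most one and multiplicities at most double. The
words $u,v$ above are bounded, so the replacement in ET1 is a bounded epimorphism.
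It remains to pass to the bases and the subgroups $H_A$ of $\Gamma'$. This step, and
ET2, are covered by Lemma \ref{lem:cert}.
\end{proof}

Abelianising, we see that every pair obtained from $(\Gamma_\infty,R_\infty)$ by
elementary transformations satisfies
\begin{equation}\label{eq:rank}
\rank\Gamma\le|Z|+|R|.
\end{equation}

\subsection{Levels and names}
A positive integer $p$ is a \emph{period} of a word if any two of its letters at
distance $p$ are equal. We need one fact about periods:
\begin{equation}\label{eq:per}
\parbox{0.8\textwidth}{if $w$ has period $q$, and a subword of length at least $p+q$
has period $p$, then $w$ has period $p$.}
\end{equation}
Indeed, any two positions at distance $p$ can be moved into the subword by a shift
through a multiple of $q$.

\begin{defn}
Let $v\ne o$ be a vertex of $\Gamma_\infty$, and let $\rho(v)$ be its distance from $o$.
For $1\le j\le\rho(v)$, the \emph{window} $W_j(v)$ is the word of length $2j$ centred
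at $v$ on its petal, taken up to inversion. Let $\per(v)$ be the least period of the
largest window. The \emph{level} of $v$ is
\[
\ell(v)=\min\{\rho(v),\per(v)\},
\]
and we put $\ell(o)=0$. If $\ell(v)\ge k\ge1$, the \emph{$k$-name} of $v$ is the shortest
window $W_j(v)$, $j\ge k$, whose least period is at least $k$. A quotient of
$\Gamma_\infty$ is \emph{$k$-admissible} if any two distinct vertices identified in it
have $k$-names, and these are equal.
\end{defn}

The $(k+1)$-name determines the $k$-name, so a $(k+1)$-admissible quotient is
$k$-admissible. On the first half of a petal the largest windows are prefixes of its
label, and on the second half they are suffixes. Hence $\rho$, $\per$ and $\ell$ are
non-decreasing as one moves from either end of a petal to its middle.

\begin{lem}\label{lem:six}
Let $\gamma$ be a subpath of a petal whose label is empty or has a period $p<k$. Then
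at most six vertices of $\gamma$ have any given $k$-name.
\end{lem}
\begin{proof}
If two vertices at distance $d<k$ had the same name, read in the same direction,
then this name would have period $d$. So among $k$ consecutive vertices at most two
have a given name.

We may therefore assume that $\gamma$ has length at least $k$. Extend it to a maximal
subpath $\delta$ of the petal with period $p$. Among the first $k$ and the last $k$
vertices of $\delta$, at most four have the given name. Let $v$ be any other vertex
of $\delta$ that has a name, and let $d\ge k$ be its distance from the nearer end of
$\delta$. The window $W_d(v)$ has period $p$, so the name is longer and $W_{d+1}(v)$
exists. By the maximality of $\delta$, this window does not have period $p$. By
\eqref{eq:per}, it then has no period $q<k$ at all. So it is the name of $v$. Thus the
name determines $d$, which leaves at most two possibilities for $v$.
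\end{proof}

\subsection{Cores and gaps}
Consider an equation $z_0=z_1\cdots z_n$ with its loops $U$ and $V$, parametrised by
length. We call an integer $t\in[0,|U|]$ a \emph{rung}, with \emph{ends} $U(t)$ and
$V(t)$. Its level is $\ell(V(t))$. Every window at $V(t)$ is also a window at $U(t)$.
Therefore
\begin{equation}\label{eq:rung}
\text{the two ends of a rung of level at least $k\ge1$ have the same $k$-name.}
\end{equation}
If the ends of the rung $s$ are identified in some quotient, and so are those of the
rung $t>s$, then $U[s,t]\,V[s,t]^{-1}$ is a closed path there. We call it the
\emph{loop around} $[s,t]$.

Let $k\ge1$. By monotonicity, the rungs of level at least $k$ within one factor $z_i$
span an interval, possibly empty or a point. We call it a \emph{$k$-core}. The
closures of the components of the complement of the $k$-cores in $[0,|U|]$ are the
\emph{$k$-gaps}. An equation has at most $n+1$ of them. We write $R_k$ for the family
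of loops around the $k$-gaps of all the equations.

\begin{lem}\label{lem:gap}
In every $k$-admissible quotient, the paths $U[s,t]$ and $V[s,t]$ along a $k$-gap
$[s,t]$ have bounded multiplicity. The bound does not depend on $k$.
\end{lem}
\begin{proof}
In each half of a factor, the rungs of level less than $k$ form an interval. Let $v$
be the vertex of this interval on the path $V$ that is nearest to the middle of the
factor. If $\rho(v)<k$, then the label of the interval is shorter than $k$. Otherwise
$\per(v)<k$, and the label is a subword of the largest window at $v$. In both cases it
is empty or has a period less than $k$.

The rungs strictly inside a gap are covered by at most $2n$ such intervals. Each of
them gives a subpath of a petal, both in $U$ and in $V$. A vertex of the quotient
comes either from a single vertex or from vertices with a common name. By Lemma
\ref{lem:six}, each of these subpaths visits it at most six times.
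\end{proof}

\subsection{Proof of Proposition \ref{prop:process}}
By descending induction on $k\ge1$, we reach a pair $(\Gamma_k,R_k)$ in which
$\Gamma_k$ is $k$-admissible. Any such pair is bounded, by Lemma \ref{lem:gap} and
\eqref{eq:rank}. This bound does not depend on how the pair was reached, so the
bounds do not grow during the induction. For large $k$ there are no cores, and we
take $(\Gamma_\infty,R_\infty)$. Suppose that $(\Gamma_{k+1},R_{k+1})$ has been reached.

\subsubsection*{Cutting}
Call a rung $t$ \emph{periodic} if $\rho(V(t))>k$ and $\per(V(t))=k$. Call a maximal
interval of periodic rungs a \emph{strip}. By monotonicity, each factor contains at
most two strips. Any other rung of level $k$ has $\rho(V(t))=k$, and each factor
contains at most two of these.

Using ET1, cut the $(k+1)$-gaps at all rungs of level $k$ that are not strictly
inside a strip. This identifies the two ends of each such rung. The resulting pieces
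are the $k$-gaps, the strips of positive length, and some further intervals of length
one. Remove the last of these by ET2. We have made boundedly many transformations, so
all the pairs so far are bounded by Lemma \ref{lem:et}. The new graph is
$k$-admissible by \eqref{eq:rung}. Its relators are $R_k$ and the loops around the
strips of positive length. Let $\Theta$ be the union of the latter loops.

\subsubsection*{Folding}
At the ends of a periodic rung, the window $W_k$ has period $k$. By \eqref{eq:per} it
has no smaller period. So it is the $k$-name, and it has the form $ww$ with $|w|=k$.
Hence every vertex of $\Theta$ has a well-defined name of this form, and
$o\notin\Theta$.

At a vertex of a petal with name $ww$, the two outgoing paths of length $k$ read $w$
and $w^{-1}$. These words begin with different letters, because $ww$ is reduced. Every
edge of $\Theta$ comes from an edge of a petal whose two ends have names of this form.
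So the label $b$ of an edge of $\Theta$ leaving a vertex named $ww$ is the first letter
of exactly one of $w$ and $w^{-1}$. If, say, $w\doteq bw'$, then the other end of the
edge is named $w'bw'b$.

Thus, in $\Theta$, the name of a vertex allows only two outgoing labels, and the name
and the label together determine the name of the next vertex. It follows that folds
within $\Theta$ identify only vertices with the same name, and that each component of
$\Theta$ folds to an arc or a circle.

Apply ET3 to the components of $\Theta$ one after another. All the graphs obtained
are $k$-admissible, so the members of $R_k$ have bounded multiplicity in them by
Lemma \ref{lem:gap}. The loop around a strip is unaffected until its own component is
folded, and then it is deleted. The rank does not increase. So all these pairs are
bounded, and the last of them is the required $(\Gamma_k,R_k)$.

\subsubsection*{Termination}
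Every vertex other than $o$ has level at least $1$, so the $1$-gaps have bounded
length. Boundedly many applications of ET1 cut them into intervals of length one, and
ET2 removes these. We arrive at a bounded pair $(\Gamma_0,\emptyset)$. \qed

\section{Periodic subgraphs}\label{sec:periodic}

The transformation ET3 may wind a simple loop of $\Delta$ many times around the circle
$C$, so the map it induces need not be bounded. In this section we divide this map
into bounded steps.

\begin{prop}\label{prop:fold}
If {\rm ET3} takes a bounded pair $(\Gamma,R)$ to a bounded pair $(\Gamma',R')$, then
$D(\Gamma,R)\to D(\Gamma',R')$ is a chain.
\end{prop}

The idea is to replace $\Delta$ by a vertex that carries an abelian group, and to
record a path through $\Delta$ by its homology class. We then change this record
gradually into the winding number around $C$, keeping it bounded on the relators.

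\subsection{Passages}
Let $\partial$ be the set of vertices of $\Delta$ that meet edges outside $\Delta$.
Contracting $\Delta$ to a point gives a graph of bounded rank in which all other
vertices have valence at least two. So only boundedly many edges outside $\Delta$ meet
$\Delta$. Hence the free abelian groups
\[
\Lambda=H_1(\Delta)\ \le\ M=H_1(\Delta,\partial)
\]
have bounded rank. Fix a maximal tree $T$ of $\Gamma$ that contains a maximal tree of
$\Delta$. The fundamental cycles in $\Delta$, together with the paths in $T$ from one
vertex of $\partial$ to the others, form a basis of $M$. In this basis, paths of
bounded multiplicity have bounded coordinates.

If $C$ is a circle, fix an edge $c$ of it, put $L_C=\Z$, and let $\mu\colon M\to L_C$
count with signs how often the image of a path crosses $c$. If $C$ is an arc, put
$L_C=0$ and $\mu=0$. Folding is surjective on $\pi_1$, so $\mu(\Lambda)=L_C$.

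A \emph{passage} of a closed path is a maximal subpath in $\Delta$, regarded as an
element of $M$. A closed path inside $\Delta$ is its own only passage. Call
$A\subseteq\cA$ \emph{large} if $\Delta\subseteq\Gamma_A$. Let $\Pi$ be the set of
passages of the members of $R$ and of the basis loops of the groups $H_A$ with $A$ not
large. It consists of boundedly many vectors with bounded coordinates.

Moreover, $\mu$ is bounded on $\Pi$. It vanishes on the members of $R$ inside $\Delta$,
and the other members have bounded multiplicity in $\Gamma'$. If $A$ is not large,
then either $\Gamma_A$ misses $\Delta$, or $A$ omits the label of some edge of $C$. In
the second case each passage maps to a path that avoids this edge, so $|\mu|\le1$ on it.

\begin{lem}\label{lem:split}
There is a decomposition $M=\Lambda'\oplus\Lambda''\oplus K'\oplus K''$, with bounded
bases of the summands, such that $\Lambda=\Lambda'\oplus\Lambda''$,
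$\Pi\subseteq\Lambda'\oplus K'$, and $\mu$ is bounded on the bases of $\Lambda'$ and $K'$.
\end{lem}
\begin{proof}
Let $\Sigma=\langle\Pi\rangle$. The boundary map identifies $M/\Lambda$ with the group of
integer combinations of vertices of $\partial$ with coefficient sum zero. The image
of $\Sigma$ is generated by differences of vertices, so it is a direct summand. Lift
this summand to $K'\le\Sigma$, and lift a complement to $K''\le M$. Then
$\Sigma=(\Sigma\cap\Lambda)\oplus K'$. Let $\Lambda'$ consist of the elements of $\Lambda$
that have a non-zero multiple in $\Sigma$, and let $\Lambda''$ be a complement to it in
$\Lambda$.

Bases of the four summands can be computed from the coordinates of $\Pi$, so they are
bounded. Each basis vector of $\Lambda'$ or $K'$ is a rational combination of $\Pi$ with
computable coefficients, so $\mu$ is bounded on it.
\end{proof}

\subsection{Proof of Proposition \ref{prop:fold}}
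Let $F$ be the free group on the edges outside $T\cup\Delta$. Let $L$ be $\Lambda$ or
$L_C$. A homomorphism $\nu\colon M\to L$ defines a homomorphism
\[
\Phi_\nu\colon\pi_1(\Gamma,o)\to F*L
\]
as follows: read along a loop, replace each passage $p$ by $\nu(p)$, and skip the edges
of $T$ outside $\Delta$. Call $\nu$ \emph{good} if $\nu(\Lambda)=L$ and $\nu$ is bounded on
$\Pi$. For good $\nu$ the map $\Phi_\nu$ is onto. Let $\cD_\nu$ be the datum formed by
$F*L$, the words read in this way along the members of $R$, and the subgroups
$\Phi_\nu(H_A)$.

We claim that $\cD_\nu$ is bounded when $\nu$ is good. This is clear for the relators
and for the sets $A$ that are not large. Let $A$ be large, and let $g\in F$ be read
along a shortest path in $\Gamma_A$ from $o$ to $\Delta$. Take the words read along the
basis loops of $H_A$ with their passages deleted, together with the conjugates
$glg^{-1}$ of the basis elements $l$ of $L$. These bounded words lie in $\Phi_\nu(H_A)$,
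since we can give a passage any value by inserting a loop of $\Delta$ into it. They
generate it, since the word read along a loop of $\Gamma_A$ that meets $\Delta$ has the
form
\[
f_0l_1f_1\cdots l_sf_s=(f_0g^{-1})(gl_1g^{-1})(gf_1g^{-1})\cdots(gl_sg^{-1})(gf_s),
\]
with $l_i\in L$, where $f_0g^{-1}$, the $gf_ig^{-1}$ and $gf_s$ are read along loops of
$\Gamma_A$ with their passages deleted. This proves the claim.

Suppose that $\nu$ and $\nu'$ are good and that $\Phi_{\nu'}=\tau\Phi_\nu$ for a
homomorphism $\tau$ given by bounded words. Then $\tau$ is onto, and by Lemma
\ref{lem:cert} it induces a bounded epimorphism from the group of $\cD_\nu$ to that of
$\cD_{\nu'}$. We call this a \emph{step} from $\nu$ to $\nu'$.

Let $m\colon M\to\Lambda$ be the projection along $K'\oplus K''$. It is good and $\Phi_m$
is given by bounded words. By Lemma \ref{lem:cert}, $\Phi_m$ induces a bounded
epimorphism from $D(\Gamma,R)$ to the group of $\cD_m$. At the other end, $\mu$ is good.
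The edges of $T$ outside $\Delta$, together with the edges of $C$ other than $c$, form a
maximal tree of $\Gamma'$. For this tree $\pi_1(\Gamma',o)=F*L_C$, and $\Phi_\mu$ is the map
induced by the folding. By Lemma \ref{lem:cert} again, the identity induces a bounded
epimorphism from the group of $\cD_\mu$ to $D(\Gamma',R')$. So it suffices to go from $m$
to $\mu$ by steps.

\subsubsection*{From $m$ to $\mu m$: Euclid's algorithm}
Consider the transvections $e\mapsto e\pm e'$ of $\Lambda$, where $e$ is a basis vector of
$\Lambda''$ and $e'$ is another basis vector of $\Lambda'\oplus\Lambda''$. We can write
$\mu|_\Lambda=\lambda\sigma_s\cdots\sigma_1$, where the $\sigma_i$ are such transvections and
$\lambda\colon\Lambda\to L_C$ is bounded. Indeed, if $\mu$ is non-zero on some basis vector
of $\Lambda'$, we reduce its values on the basis of $\Lambda''$ modulo this bounded number.
If $\mu(\Lambda')=0$, then $\mu(\Lambda'')=L_C$, and Euclid's algorithm brings these values
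into $\{0,\pm1\}$.

The $\sigma_i$ fix $\Lambda'$ pointwise, and $m(\Pi)\subseteq\Lambda'$. So all the maps
$\sigma_i\cdots\sigma_1m$ agree on $\Pi$ and are good. Extended by the identity on $F$, the
maps $\sigma_1,\dots,\sigma_s,\lambda$ give steps from $m$ to $\mu m$. If $C$ is an arc, then
$\mu m=\mu$ and we are done.

\subsubsection*{From $\mu m$ to $\mu$: twists}
Now write $L_C=\langle c\rangle$. The map $\mu m$ agrees with $\mu$ on $\Lambda$ and vanishes
on $K'\oplus K''$. Move its value on each basis vector of $K'\oplus K''$ to the value of
$\mu$, one unit at a time. The values on the basis of $\Lambda'\oplus K'$ remain bounded,
so all the intermediate maps are good.

Each change has the form $\nu'=\nu+\theta$, where $\theta$ is bounded and
$\theta(\Lambda)=0$. For an end $v$ of an edge outside $\Delta$, let $n(v)$ be the value of
$\theta$ on the part in $\Delta$ of the path in $T$ from $o$ to $v$. This number is
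bounded. Define $\tau$ by
\[
\tau(c)=c,\qquad \tau(f)=c^{n(v)}fc^{-n(v')}
\]
for each generator $f$ of $F$ going from $v$ to $v'$. Then $\tau$ fixes $\cA$, because
$n(o)=0$. The maps $\tau\Phi_\nu$ and $\Phi_{\nu'}$ agree on the basis loop through $f$ by
the choice of $n$. They agree on the basis loops through edges of $\Delta$ because
$\theta(\Lambda)=0$. So each change is a step. \qed

\subsection{Example}
Consider the equations $z=xy$ and $z=yx$ with $w_x=a^p$ and $w_y=a^q$, where
$6\le p\le q-4$. Every vertex other than $o$ has level $1$, so nothing happens for
$k\ge2$. For $k=1$ there are four strips. Their union is connected and folds to a circle
of length $\gcd(p,q)$. The map induced by this folding is not bounded uniformly in $p$
and $q$. Proposition \ref{prop:fold} factors it by running Euclid's algorithm on the
exponents.

\section{The finite graph $\cN(P)$}\label{sec:finite}

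We now collect all bounded maps into one finite object.

\begin{prop}\label{prop:graph}
Given a presentation $P$, one can construct a finite oriented graph $\cN(P)$ with the
following properties.
\begin{enumerate}
\item It has a root labelled by $P$, with no incoming edges, and terminal vertices
labelled by groups $\GG_Y$, with no outgoing edges. The other vertices, called inner, are
labelled by presentations.
\item Every edge has an inner end and is labelled by a homomorphism. An edge between
inner vertices is labelled by an epimorphism, given together with preimages of the
generators.
\item Every solution of $P$ is the composition of the maps along a path from the root
to a terminal vertex, followed by a standard solution.
\end{enumerate}
\end{prop}

\subsection{Construction of the graph}
Let $h$ be a solution of $P$. By Propositions \ref{prop:red}, \ref{prop:process} and
\ref{prop:fold} and Lemma \ref{lem:et}, it factors as
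\[
P\longrightarrow D(\Gamma_\infty,R_\infty)\longrightarrow D(\Gamma_0,\emptyset)
\longrightarrow\GG,
\]
where the first map is bounded, the second is a chain, and the third is the label map.

The graph $\Gamma_0$ has bounded rank and no vertices of valence one. So $o$ and the
vertices of valence at least three cut it into boundedly many arcs. Let $e$ be one of
these arcs, other than a distinguished loop. Split the set of generators occurring on
$e$ into its components $I_1,\dots,I_s$ in the complement of $\mathcal G$. The label of
$e$ equals in $\GG$ a product $g_1\cdots g_s$ with $g_i\in\langle I_i\rangle$. Introduce
letters $y_{e,i}$ of type $I_i$, and put $\psi(y_{e,i})=g_i$. Let $Y$ be the set of all
these letters.

Send each arc $e$ to $y_{e,1}\cdots y_{e,s}$ and each distinguished loop to its label. A
reduced loop in $H_A$ is a concatenation of whole arcs. So $H_A$ goes into the subgroup
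generated by the letters whose types are contained in $A$. If $A\lra A'$, then these
letters commute with those for $A'$. We obtain a bounded homomorphism
$D(\Gamma_0,\emptyset)\to\GG_Y$, whose composition with the standard solution $\psi$ is the
label map.

Thus there is a computable number $N$, independent of $h$, such that all the bounded
maps in this factorisation have certificates of length at most $N$. As inner vertices of
$\cN(P)$ take all presentations of length at most $N$, and as terminal vertices all groups
$\GG_Y$ with $|Y|\le N$. As edges take all certificates of length at most $N$ for
homomorphisms from the root to an inner vertex, for epimorphisms between inner vertices,
and for homomorphisms from an inner vertex to a terminal one. This proves Proposition
\ref{prop:graph}. \qed

\subsection{The word problem in coordinate groups}
To make the edges of the tree proper, we have to recognise isomorphisms. The graph
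itself allows us to do so.

\begin{lem}\label{lem:wp}
There is an algorithm that, given a presentation $P$ and a word $w$, decides whether
$w=1$ in $\ov P$.
\end{lem}
\begin{proof}
Embed $\GG$ in $SL_d(\Z)$. For a vertex $Q$ of $\cN(P)$, assign a generic $d\times d$ matrix
to each generator outside $\cA$, and let $\mathcal O_Q$ be the polynomial ring over
$\mathbb Q$ in their entries. Evaluate words using adjugates in place of inverses. A
solution of $Q$ gives a point at which polynomials can be evaluated. An edge $Q\to Q'$
gives a ring homomorphism $\mathcal O_Q\to\mathcal O_{Q'}$ compatible with these
evaluations.

Let $\mathfrak a^0_Q$ be the ideal generated by the entries of $w-1$ if $Q$ is the root,
and the zero ideal otherwise. Let $\mathfrak a^{i+1}_Q$ be generated by $\mathfrak a^i_Q$ and
the images of the ideals $\mathfrak a^i_{Q'}$ under all edges $Q'\to Q$. Then
$\mathfrak a^i_Q$ vanishes at a solution of $Q$ if and only if this solution kills the
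images of $w$ along all paths of length at most $i$ from the root to $Q$. By Hilbert's
basis theorem, there is $n$ with $\mathfrak a^{n+1}_Q=\mathfrak a^n_Q$ for all $Q$. We find it
using Gr\"obner bases. The ideals are constant from then on.

Now check whether $w$ becomes trivial in $\GG_Y$ along every path of length at most $n$ from
the root to a terminal vertex $\GG_Y$. If it does not, then by Lemma \ref{lem:leaf} some
solution of $P$ does not kill $w$. If it does, then all the ideals at terminal vertices
vanish at all solutions. By Proposition \ref{prop:graph}, every solution of $P$ then kills
$w$.
\end{proof}

\section{The solution tree and the main theorem}\label{sec:tree}

It remains to turn the cycles of $\cN(P)$ into automorphisms and the other edges into
proper epimorphisms.

\begin{thm}\label{thm:tree}
Given a presentation $P$, one can construct a finite rooted tree satisfying
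{\rm(1)--(3)} of the Theorem in the introduction with $G=P$, such that the solutions of $P$
are exactly the maps
\begin{equation}\label{eq:main}
\psi\,\pi_n\,\sigma_n\,\pi_{n-1}\cdots\pi_1\,\sigma_1\,\pi_0 .
\end{equation}
Here $\pi_0,\dots,\pi_n$ label a path from the root to a leaf $\GG_Y$, each $\sigma_i$ belongs
to the group of automorphisms at the origin of $\pi_i$, and $\psi$ is a standard solution.
\end{thm}
\begin{proof}
Delete from $\cN(P)$ the inner vertices from which no terminal vertex can be reached.
Replace each remaining inner label $Q$ by $\ov Q$. The edge maps descend, since
$\ov{\GG_Y}=\GG_Y$ by Lemma \ref{lem:leaf}. Each $\ov Q$ retracts onto $\GG$, and is the
coordinate group of a generalised equation by Lemma \ref{lem:ge}.

Let $\varphi\colon\ov Q\to\ov{Q'}$ be an edge between inner vertices, with preimages $s_y$ of the
generators. It is an isomorphism if and only if the substitution $s\colon y\mapsto s_y$ sends
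the relators of $Q'$ to $1$ in $\ov Q$, and $s\varphi$ fixes the generators of $\ov Q$. By Lemma
\ref{lem:wp} we can decide this. When it holds, $s$ is the inverse of $\varphi$.

Consider the graph formed by the inner vertices and those edges between them that are
isomorphisms, and ignore the orientation. In each component choose a maximal tree, and use it
to identify all the groups of the component with one of them. The other isomorphisms of the
component become automorphisms of this group. Contract the component to a single vertex, and
assign to it the group generated by these finitely many automorphisms. Assign the trivial
group to the root and to the terminal vertices.

The remaining edges between inner vertices are proper epimorphisms. They form no oriented
cycle, because coordinate groups are Hopfian. So there are finitely many oriented paths that
start at the root, and these paths are the vertices of the required tree. (If $P$ has no
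solutions, the tree consists of the root alone.) By Proposition \ref{prop:graph}, every solution
has the form \eqref{eq:main}. Conversely, every such composition is a homomorphism $P\to\GG$.
\end{proof}

\begin{proof}[Proof of the Theorem]
Let $G$ be a finitely generated $\GG$-group. By (G3), finitely many of its relations have the
same solutions as all of them. They define a presentation $P$ such that the map $P\to\ov P$
factors through $G$. Apply Theorem \ref{thm:tree} to $P$. The edges from the root map into
coordinate groups, so they factor through $\ov P$ and are defined on $G$. As we saw before Lemma
\ref{lem:leaf}, the standard solutions are exactly the tuples $(\psi_j)_{j\in J}$ in statement
(4).

If $G$ is a finitely generated group without coefficients, then the homomorphisms $G\to\GG$ are
the restrictions of the $\GG$-homomorphisms $\GG*G\to\GG$. We apply the first case to $\GG*G$ and
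restrict the edges from the root to $G$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} M.~Albert and J.~Lawrence, \emph{A proof of Ehrenfeucht's conjecture},
Theoret. Comput. Sci. 41 (1985).

\bibitem{BMR} G.~Baumslag, A.~Myasnikov and V.~Remeslennikov, \emph{Algebraic geometry over
groups I}, J. Algebra 219 (1999).

\bibitem{CK} M.~Casals-Ruiz and I.~Kazachkov, \emph{On systems of equations over free partially
commutative groups}, Mem. Amer. Math. Soc. 212 (2011); arXiv:0810.4867.

\bibitem{CDE} L.~Ciobanu, V.~Diekert and M.~Elder, \emph{Solution sets for equations over free
groups are EDT0L languages}, Internat. J. Algebra Comput. 26 (2016).

\bibitem{DJ} M.~Davis and T.~Januszkiewicz, \emph{Right-angled Artin groups are commensurable with
right-angled Coxeter groups}, J. Pure Appl. Algebra 153 (2000).

\bibitem{DJKT} V.~Diekert, A.~Je\.z, M.~Kufleitner and A.~Thumm, \emph{Solutions of word equations
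over partially commutative structures}, arXiv:1603.02966.

\bibitem{DM} V.~Diekert and A.~Muscholl, \emph{Solvability of equations in graph groups is
decidable}, Internat. J. Algebra Comput. 16 (2006).

\bibitem{EKR} E.~Esyp, I.~Kazachkov and V.~Remeslennikov, \emph{Divisibility theory and complexity
of algorithms for free partially commutative groups}, Contemp. Math. 378 (2005).

\bibitem{Green} E.~Green, \emph{Graph products of groups}, Ph.D. thesis, University of Leeds, 1990.

\bibitem{Guba} V.~Guba, \emph{Equivalence of infinite systems of equations in free groups and
semigroups to finite subsystems}, Mat. Zametki 40 (1986).

\bibitem{Hon} J.~Honkala, \emph{A short solution for the HDT0L sequence equivalence problem},
Theoret. Comput. Sci. 244 (2000).

\bibitem{HW} T.~Hsu and D.~Wise, \emph{On linear and residual properties of graph products},
Michigan Math. J. 46 (1999).

\bibitem{Jez} A.~Je\.z, \emph{Recompression: a simple and powerful technique for word equations},
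J. ACM 63 (2016).

\bibitem{KM} O.~Kharlampovich and A.~Myasnikov, \emph{Irreducible affine varieties over a free
group II}, J. Algebra 200 (1998).

\bibitem{Kim} S.~Kim, \emph{Co-contractions of graphs and right-angled Artin groups},
Algebr. Geom. Topol. 8 (2008).

\bibitem{LS} R.~Lyndon and P.~Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem{Mak1} G.~Makanin, \emph{The problem of solvability of equations in a free semigroup},
Mat. Sb. 103 (1977).

\bibitem{Mak2} G.~Makanin, \emph{Equations in a free group}, Izv. Akad. Nauk SSSR Ser. Mat. 46
(1982).

\bibitem{Mat} Yu.~Matiyasevich, \emph{Some decision problems for traces}, Lecture Notes in
Comput. Sci. 1234 (1997).

\bibitem{Mih} K.~Mihailova, \emph{The occurrence problem for free products of groups},
Mat. Sb. 75 (1968).

\bibitem{Pl} W.~Plandowski, \emph{Satisfiability of word equations with constants is in PSPACE},
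J. ACM 51 (2004).

\bibitem{PR} W.~Plandowski and W.~Rytter, \emph{Application of Lempel-Ziv encodings to the solution
of word equations}, Lecture Notes in Comput. Sci. 1443 (1998).

\bibitem{Rau} G.~Rauzy, \emph{Suites \`a termes dans un alphabet fini}, S\'eminaire de Th\'eorie des
Nombres de Bordeaux (1982--83).

\bibitem{Raz} A.~Razborov, \emph{On systems of equations in a free group}, Izv. Akad. Nauk SSSR
Ser. Mat. 48 (1984); and Ph.D. thesis, Steklov Institute, 1987.

\bibitem{Sela} Z.~Sela, \emph{Diophantine geometry over groups I: Makanin-Razborov diagrams},
Publ. Math. IH\'ES 93 (2001).

\bibitem{St} J.~Stallings, \emph{Topology of finite graphs}, Invent. Math. 71 (1983).

\end{thebibliography}

\end{document}
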